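# On the valuation of arithmetic-average Asian options: an elementary double integral and the non-existence of a closed form

Claude

*Autonomous unpublished manuscript*

*The Black–Scholes price of an arithmetic-average Asian option is expressed, for all parameter values, by the normal distribution function and one double integral with an elementary, non-oscillating integrand. This integral has no closed form: for every drift and every maturity, the price as a function of the strike satisfies no algebraic differential equation.*

**Introduction:** Schröder [**S1**] measures a valuation formula by the number of integrations needed to build it from elementary functions. Yor's formula [**Y**] needs three. The main theorem of [**S1**] also needs three, arranged as one integral over a Hermite function times an error function. Schröder moreover expects that the problem has no simple solution.

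This paper lowers the count to two and proves a precise form of that expectation. The formula of §2 holds for every real drift, and its integrand is elementary and does not oscillate. The theorem of §3 shows that no finite expression in elementary, error, Hermite, Bessel or hypergeometric functions gives the price, whatever the drift and the maturity.

The other exact formulas known to us are the following.

- Linetsky's spectral formula [**Li**] integrates Whittaker and gamma functions, and Dufresne [**D1**] gives a Laguerre series.
- For the *density* of the average there are oscillating integrals over one Hermite function [**D2**], [**S3**], [**H**]; see also [**Ly**]. The price lies two integrations beyond the density.
- The formulas of [**Y**] and [**S1**] multiply an oscillating integral by $e^{\pi^2/2h}$, where $h$ is the normalized time to maturity. This is a known numerical obstacle [**BRY**]. It is reduced in [**S2**], but in the example of [**S2**, §7] terms of size $10^6$ still cancel to leave a price of size $10^{-3}$.

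We know of no earlier elementary double integral for the price at general drift, and of no earlier proof that a closed form is impossible.

The proof of the formula uses two consequences of Yor's law found in the work of Matsumoto and Yor [**MY**]. Its paths of steepest descent are those that Pirjol [**P**] used for asymptotic expansions of the Hartman–Watson density. Turning such paths into an exact positive integral follows the Zolotarev–Kanter treatment of stable densities [**Ka**]. The leading term of the formula is a lower bound in the manner of Rogers and Shi [**RS**], and identities related to §4 appear in [**GK**]. The impossibility proof transfers a hypothetical differential equation to a second function, whose asymptotic series diverges too fast for Maillet's theorem.

Two limitations should be stated. We do not decide whether a single absolutely convergent integral of an elementary function can give the price. And our integrand is shown to be non-negative everywhere only at the money; otherwise one of its two terms is negative on one explicit band.

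**0. Analytic preliminaries:** We collect the results that are used without proof, with some immediate consequences.

**Yor's law:** Let $B$ be a standard Brownian motion, $\nu$ real and $h>0$. Put
$$X=B_h+\nu h,\qquad A=\int_0^h e^{2(B_u+\nu u)}\,du,\qquad Y=1/A .$$
By [**Y**], see also [**MY**, Theorem 4.1],
$$P(X\in db,\,A\in du)=e^{\nu b-\nu^2h/2}\,e^{-(1+e^{2b})/2u}\,\theta(e^b/u,h)\,\frac{db\,du}{u},\tag{0.1}$$
where $\theta\ge0$ satisfies $\int_0^\infty e^{-\mu^2h/2}\theta(s,h)\,dh=I_\mu(s)$ for $\mu>0$.

Take $s=e^b/u$ as a variable. Given $e^X/A=s$, the density of $X$ is then proportional to
$$p_s(b)=e^{\nu b-s\cosh b}.$$
Since $X$ is normal, we also get $\int_0^\infty e^{-s\cosh z}\theta(s,h)\,ds/s=(2\pi h)^{-1/2}e^{-z^2/2h}$ for real $z$. Hence, for $\lambda\ge0$,
$$E\big[e^{-\lambda Y}\mid X=b\big]=e^{(b^2-z^2)/2h},\qquad\text{where }\ \lambda=e^b(\cosh z-\cosh b).\tag{0.2}$$
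Write $c(b)=e^b\sinh b$. Differentiating at $\lambda=0$ gives, with limits understood at $b=0$,
$$E[Y\mid X=b]=\frac{b}{h\,c(b)},\qquad \operatorname{Var}(Y\mid X=b)=\frac{b\coth b-1}{h\,c(b)^2}.\tag{0.3}$$

**Differentially algebraic functions:** An analytic function $y(q)$ is *differentially algebraic* if $Q(q,y,y',\dots,y^{(m)})=0$ for some non-zero complex polynomial $Q$. Equivalently, $y$ and all its derivatives generate a field of finite transcendence degree over $\mathbf C$. This class is closed under the field operations, composition, inversion, differentiation and indefinite integration [**Ru**].

*Maillet's theorem* [**Ma**], [**Mal**] states that if a formal power series $\sum t_n\eta^n$ satisfies such an equation, then $|t_n|\le K(n!)^K$ for some constant $K$.

**A uniqueness principle:** *Let $R$ be holomorphic near a closed half-plane, and suppose $|R(w)|\le e^{K\log^2(2+|w|)}$ on it. If $R$ decays exponentially along a ray of the boundary line, then $R=0$.*

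Indeed, move the half-plane to $\operatorname{Re}w\ge0$. Then $R_1(w)=R(w)e^{-\sqrt{1+w}}$ is bounded. A bounded holomorphic function $R_1\ne0$ satisfies $\int\log|R_1(it)|\,dt/(1+t^2)>-\infty$ [**Ko**, Chapter III]. Exponential decay along a ray makes this integral $-\infty$.

## Part I  Statement of results

**1. The valuation problem:** Let the stock $S$ have risk-neutral drift $\varpi$ and volatility $\sigma$, and let $r$ be the interest rate. The option written at $t_0$ with strike $K$ pays $\big((T-t_0)^{-1}\int_{t_0}^TS_u\,du-K\big)^+$ at time $T$. By [**GY**] and [**S1**, §3], its price at time $t$ is
$$e^{-r(T-t)}\,\frac{4S_t}{\sigma^2(T-t_0)}\;C^{(\nu)}(h,q),\qquad C^{(\nu)}(h,q)=E\big[(A-q)^+\big],$$
where
$$\nu=\frac{2\varpi}{\sigma^2}-1,\qquad h=\frac{\sigma^2}{4}(T-t),\qquad q=\frac{\sigma^2}{4S_t}\Big(K(T-t_0)-\int_{t_0}^tS_u\,du\Big).$$
For $q\le0$ the normalized price is $E[A]-q$, which is elementary. We therefore assume $q>0$. A newly written option at the money has $q=h$.

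**2. The valuation formula:** The first main result is as follows.

**Theorem:** *For every real $\nu$ and all $h,q>0$,*
$$C^{(\nu)}(h,q)=C_0+q\int_0^\infty\!\!\int_0^\pi k(b)\Big(c(b)\,\frac{\operatorname{Im}\lambda}{|\lambda|^2}-\vartheta\Big)\,\omega\;dy\,dx,$$
*and the integral converges absolutely.*

Here $\beta$ is the unique real solution of $h(e^{2\beta}-1)/(2\beta)=q$, with $\beta=0$ for $q=h$, and
$$k(b)=\frac{1-e^{-(\nu+1)(b-\beta)}}{\nu+1},\qquad c(b)=\frac{e^{2b}-1}{2}.$$
On the half-strip $Z=\{x>0,\ 0<y<\pi\}$, the functions $b,\lambda,\vartheta,V$ are given by
$$e^b=\frac qh\cdot\frac{xy}{\sinh x\,\sin y},\qquad \lambda=e^b\big(\cosh(x+iy)-\cosh b\big),\tag{2.1}$$
$$\vartheta=\operatorname{Arg}\big((\beta-b)\lambda\big)\in(-\pi,\pi),\qquad V=\frac{x^2-y^2}{2h}-\frac{\operatorname{Re}\lambda}{q}.$$
On the curve $b=\beta$ put $\vartheta=0$. The *weight* $\omega$ is the positive function
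$$\omega=\frac{e^{\nu b-\nu^2h/2-V}}{\sqrt{2\pi^3h^3}}\cdot\frac{x^2(1-y\cot y)^2+y^2(1-x\coth x)^2}{xy}.$$

For the *Black–Scholes term* $C_0$, let $N$ be the normal distribution function, and put
$$d=\frac{\nu h-\beta}{\sqrt h},\qquad \Psi(\alpha)=e^{\alpha d\sqrt h+\alpha^2h/2}\,N(d+\alpha\sqrt h).$$
Then
$$C_0=\frac{e^{2\beta}\big(\Psi(2)-\Psi(1-\nu)\big)-\Psi(0)+\Psi(-1-\nu)}{2(\nu+1)}-qN(d).$$
At $\nu=-1$ both quotients by $\nu+1$ are read as limits. In particular $k(b)=b-\beta$ there.

The next result shows that the formula is free of the large cancellations described in the introduction.

**Proposition:**

*(a) One has $C_0=E[A-q;\,X>\beta]$, so $C_0$ is a lower bound for the price.*

*(b) The term $-k\vartheta$ is non-negative on $Z$. The other term of the integrand is non-negative except where $b$ lies between $0$ and $\beta$. For $q=h$ the whole integrand is non-negative.*

*(c) The integral of the absolute value of the integrand is at most*
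$$E\Big[|k(X)|\Big(1+\frac{|X|}{\sqrt{12h}}\Big)\Big].$$
*This stays bounded as $h\to0$ with $\nu$ and $q/h$ fixed.*

**3. The non-existence of a closed form:** The second main result has no exceptional parameters.

**Theorem:** *For every real $\nu$ and every $h>0$, the function $q\mapsto C^{(\nu)}(h,q)$ is differentially algebraic on no interval of the positive real line.*

So the price is not differentially algebraic in the strike or in the spot price. By the closure properties in §0, it is not a finite expression in elementary, error, Hermite, Bessel, Whittaker, hypergeometric or Lambert functions, even if inverse functions and indefinite integrals are allowed. The constants, orders and degrees in such an expression may depend on $\nu$ and $h$ in any way, but not on $q$. In particular, the outer integration in [**S1**] cannot be carried out in these terms. Gamma functions of arguments depending on $q$ lie outside the scope of the theorem.

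As the maturity varies, $q$ moves along a line $q=\alpha h+q^*$ with $\alpha=K/S_t$ [**S1**, §5].

**Corollary:** *Fix real $\nu$ and $q^*$. For all but countably many $\alpha>0$, the function $h\mapsto C^{(\nu)}(h,\alpha h+q^*)$ is not differentially algebraic on the half-line where $h>0$ and $\alpha h+q^*>0$.*

**Remark:** A remark in [**S2**, §6] suggests a finite expression in error functions when $\nu+4$ is a non-positive integer. At those values the prefactor $\Gamma(\nu+4)$ of that formula has a pole, so a limit must be taken. The Theorem shows that the limit is not such an expression.

## Part II  Proof of the valuation formula

**4. Reduction of the payoff:** Formula (0.2) concerns $1/A$, whereas the payoff is linear in $A$. The following identity bridges this gap, and it is where one integration is saved.

**Lemma:** *Let $g(u)$ be one of $(u-q)^+$, $u-q$ and $u$. Let $I$ be $\mathbf R$ or $(\beta,\infty)$. Then*
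$$E[g(A);X\in I]=E\Big[k(X)\Big(c(X)\frac{g(A)}A-Ag'(A)+g(A)\Big);\,X\in I\Big].$$

To prove this, condition on $e^X/A=s$ and put $u=e^b/s$. We have
$$du/db=u,\qquad p_s'/p_s=\nu-c(b)/u,\qquad k'+(\nu+1)k=1.$$
Therefore, for almost all $b$,
$$\frac{d}{db}\big(k\,g(u)\,p_s\big)=p_s\Big(g(u)+k\big(ug'(u)-g(u)\big)-k\,c\,\frac{g(u)}u\Big).$$
Integrate over $I$. The boundary terms vanish, because $k(\beta)=0$ and $p_s$ decays doubly exponentially. Then integrate over $s$. This is permitted because $ug'-g$ is bounded, $|g(A)|/A\le1+qY$, and $k$, $c$ and $E[Y\mid X=b]$ grow at most exponentially in $b$. ∎

**5. The paths of steepest descent:** Write $z=x+iy$. Let $\gamma_b$ be the subset of $Z$ on which the first function in (2.1) has the value $b$, and put
$$W=x(1-y\cot y)+iy(1-x\coth x).$$

**Lemma:**

*(a) The set $\gamma_b$ is a curve. Its image under $\lambda$ runs in the upper half-plane from a real point $\lambda_0>-(1+e^b)^2/2$ to infinity, with $\operatorname{Re}\lambda\to-\infty$. The point $\lambda_0$ has the sign of $\beta-b$.*

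*(b) On $\gamma_b$ one has $z^2/2h-\lambda/q=V$, and $V$ increases strictly.*

*(c) The map $(x,y)\mapsto(b,V)$ is injective on $Z$. Its Jacobian has absolute value $|W|^2/(hxy)$.*

Put $\rho=he^b/q$. The equation of $\gamma_b$ is
$$\frac{x}{\sinh x}\cdot\frac{y}{\sin y}=\rho .$$
The first factor decreases from $1$ to $0$, and the second increases from $1$ to $\infty$. So $\gamma_b$ is the graph of an increasing function $y(x)$, which tends to $\pi$ as $x\to\infty$. It starts at a point $z_0$ of $[0,\infty)$ or $i[0,\pi)$ with $z_0/\sinh z_0=\rho$.

Now $\cosh$ maps $Z$ conformally onto the upper half-plane, and $z/\sinh z$ is a strictly decreasing function of $\cosh z\in(-1,\infty)$. Thus $\lambda_0>0$ is equivalent to $\rho<b/\sinh b$. This means $h\,c(b)/b<q$, that is, $b<\beta$. The same holds with all inequalities reversed, which proves (a).

The imaginary part of $z^2/2h-\lambda/q$ is $xy/h-e^b\sinh x\sin y/q$, and this vanishes by (2.1). Also $W=z-\rho\sinh z$. Direct differentiation gives
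$$db=\frac{\operatorname{Im}W\,dx+\operatorname{Re}W\,dy}{xy},\qquad h\,dV\equiv\operatorname{Re}W\,dx-\operatorname{Im}W\,dy\pmod{db}.$$
On $Z$ we have $\operatorname{Re}W>0>\operatorname{Im}W$. So $V$ increases along $\gamma_b$, which gives (b) and the injectivity in (c). The wedge product of the two forms gives the Jacobian. ∎

**6. Laplace inversion along these paths:** All double integrals from now on are over $Z$.

**Lemma:** *For every Borel function $g$ of at most exponential growth,*
$$\iint g(b)\,\vartheta\,\omega=E\big[g(X)\big(1_{A>q}-1_{X>\beta}\big)\big],\tag{6.1}$$
$$\iint g(b)\,\frac{\operatorname{Im}\lambda}{|\lambda|^2}\,\omega=E\Big[g(X)\Big(\big(\tfrac1q-Y\big)^+-\big(\tfrac1q-Y\big)1_{X>\beta}\Big)\Big],\tag{6.2}$$
*and both integrals converge absolutely. Moreover, $q\mapsto q^{-2}\iint\operatorname{Im}\lambda\;\omega$ is a density of $A$.*

Fix $b\ne\beta$, and regard $L=e^{-z^2/2h}$ as a function of $\lambda=e^b(\cosh z-\cosh b)$, where $|\operatorname{Im}z|<\pi$. It is holomorphic on the plane slit along $(-\infty,-(1+e^b)^2/2]$. We have
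$$|L|\le e^{(\pi^2-x^2)/2h},\qquad |x|\ge\log|\lambda|-O(1).$$
So $L$ decays faster than every power of $|\lambda|$, uniformly on the slit plane.

For $\lambda_1>0$ and $j=0,1,2$ put
$$J_j=\frac{e^{b^2/2h}}{2\pi i}\int_{\lambda_1-i\infty}^{\lambda_1+i\infty}e^{\lambda/q}L(\lambda)\,\lambda^{-j}\,d\lambda .$$
By (0.2) and Laplace inversion, $J_0$ is the conditional density of $Y$ at $1/q$ given $X=b$, while
$$J_1=P(A>q\mid X=b),\qquad J_2=E\big[(1/q-Y)^+\mid X=b\big].$$

Choose $\lambda_1$ so large that $\lambda(\gamma_b)$ lies to the left of the line of integration. Deform this line into $\lambda(\gamma_b)$ and its mirror image. The connecting arcs contribute nothing in the limit, since $e^{\lambda/q}$ is bounded on them. By §5 Lemma, the point $0$ is crossed exactly when $b>\beta$. Hence
$$J_j=\varepsilon_j1_{b>\beta}+\frac{e^{b^2/2h}}\pi\operatorname{Im}\int_{\gamma_b}e^{-V}\lambda^{-j}\,d\lambda,$$
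where the residues are $\varepsilon_0=0$, $\varepsilon_1=1$ and $\varepsilon_2=1/q-E[Y\mid X=b]$.

The functions $\lambda$, $\log((\beta-b)\lambda)$ and $-1/\lambda$ are primitives of $\lambda^{-j}$ for $j=0,1,2$, and they are real at $\lambda_0$. Their imaginary parts are
$$a_0=\operatorname{Im}\lambda,\qquad a_1=\vartheta,\qquad a_2=\operatorname{Im}\lambda/|\lambda|^2 .$$
Since $V$ is real, integration by parts gives
$$\operatorname{Im}\int_{\gamma_b}e^{-V}\lambda^{-j}\,d\lambda=\int_{\gamma_b}e^{-V}da_j=\int_{\gamma_b}a_je^{-V}dV .$$

Multiply $J_j$ by $g(b)$ and by the density $(2\pi h)^{-1/2}e^{\nu b-\nu^2h/2-b^2/2h}$ of $X$, and integrate over $b$. Part (c) of §5 Lemma turns
$$(2\pi^3h)^{-1/2}e^{\nu b-\nu^2h/2-V}\,dV\,db$$
into $\omega\,dx\,dy$. Each $a_j$ has constant sign on each curve $\gamma_b$, so Tonelli's theorem justifies this step and gives absolute convergence. For $j=0$ take $g=1$ and pass from the density of $Y$ to that of $A$. ∎

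**7. Proof of §2 Theorem and Proposition:** Apply (6.2) with $g=qkc$ and (6.1) with $g=qk$, and subtract. The integral term of the Theorem becomes
$$E\Big[k(X)\big(c(X)(1-qY)^+-q1_{A>q}\big)\Big]-E\Big[k(X)\big(c(X)(1-qY)-q\big);X>\beta\Big].$$
By §4 Lemma, this equals $E[(A-q)^+]-E[A-q;X>\beta]$.

The same Lemma with $g(u)=u$ gives $E[A;X>\beta]=E[k(X)c(X);X>\beta]$. Multiply out $kc$ and use
$$E[e^{\alpha(X-\beta)};X>\beta]=\Psi(\alpha).$$
This yields $E[A-q;X>\beta]=C_0$, and the case $\nu=-1$ follows by dominated convergence. The Theorem and part (a) of the Proposition are proved.

For part (b), note that $k(b)$ has the sign of $b-\beta$, that $\vartheta$ has the opposite sign, and that $c(b)$ has the sign of $b$.

For part (c), formula (6.1) gives $\iint|k\vartheta|\,\omega\le E|k(X)|$. Given $X=b$, the bracket in (6.2) is $(1/q-Y)^+$ for $b<\beta$ and $(Y-1/q)^+$ for $b>\beta$. By (0.3), the conditional mean of $Y$ exceeds $1/q$ exactly when $b<\beta$. In both cases, the conditional mean of the bracket is therefore at most half the mean absolute deviation of $Y$, and so at most
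$$\tfrac12\sqrt{\operatorname{Var}(Y\mid X=b)}\le\frac{|b|}{|c(b)|\sqrt{12h}}.$$
Here we used $b\coth b-1\le b^2/3$. Now apply (6.2) with $g=|kc|$. ∎

## Part III  Proof of the non-existence of a closed form

In this part $\kappa=|\nu|+1$ and $a=(\mu+\nu)/2$. The letter $K$ denotes positive constants that may change from line to line.

**8. A contour integral for the density:** Put
$$G(\mu)=\frac{\Gamma(a)}{\Gamma(\mu)},\qquad M(\mu,\xi)=\sum_{n\ge0}\frac{(a)_n}{(\mu+1)_n}\,\frac{e^{-2n\xi}}{n!}.$$
For $\operatorname{Re}\mu\ge\kappa$ we have $|(a)_n|\le|(\mu+1)_n|$. So, uniformly in such $\mu$, the function $M$ is locally bounded in $\xi$, and for each $j\ge0$
$$\partial_\xi^{\,j}(M-1)=O(|e^{-2\xi}|)\qquad(\operatorname{Re}\xi\ge0).\tag{8.1}$$
In the same half-plane, Stirling's formula gives
$$\log|G(\mu)|=-\tfrac12\operatorname{Re}\mu\,\log|\mu|+O(|\mu|).\tag{8.2}$$
Hence
$$\Phi(\xi)=\frac1{2\pi i}\int_{\kappa-i\infty}^{\kappa+i\infty}e^{h\mu^2/2-\mu\xi}\,G(\mu)\,M(\mu,\xi)\,d\mu$$
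is an entire function of $\xi$. It is also holomorphic in $h$ for $\operatorname{Re}h>0$.

**Lemma:** *The variable $A$ has a density $f(h,q)$ that is real-analytic in $(h,q)$ and satisfies*
$$(2q)^{1-\nu/2}\,e^{1/2q+\nu^2h/2}\,f(h,q)=\Phi(\xi),\qquad 2q=e^{2\xi}.$$

This is a variant of the Laplace transform computation of [**GY**]. For the density obtained from (0.1), the left side equals
$$2(2q)^{-\nu/2}\int_0^\infty v^{\nu-1}e^{-v^2/2q}\,\theta(v/q,h)\,dv .$$
Take the Laplace transform in $h$ at $\mu^2/2$, for $\mu>|\nu|$. This replaces $\theta$ by $I_\mu(v/q)$. Integrating the power series of $I_\mu$ term by term gives $e^{-\mu\xi}G(\mu)M(\mu,\xi)/\mu$.

The Bromwich line corresponds to the right branch of the hyperbola $\operatorname{Re}\mu^2=\kappa^2$. By (8.2) the transform is absolutely integrable on it, so inversion is valid for almost all $h$.

The hyperbola can be moved to the line $\operatorname{Re}\mu=\kappa$. Between the two, the integrand decays by (8.2) where $\operatorname{Re}\mu\ge|\mu|/2$, and by the factor $e^{h\mu^2/2}$ elsewhere. This gives the formula for almost all $(h,q)$. Since $\Phi$ is jointly continuous and the law of $A$ is weakly continuous in $h$, the formula defines a density for every $h$. ∎

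**9. A companion function:** Fix $h>0$, and put
$$H(\mu)=e^{-i\pi(\mu-\nu)/2}\,\frac{\Gamma(1-\mu)}{\Gamma(1-a)}.$$
The reflection formula for the gamma function gives
$$\frac{G(\mu)}{H(\mu)}=\frac{1-e^{2\pi i\mu}}{1-e^{\pi i(\mu+\nu)}}=1+O(e^{-\pi\operatorname{Im}\mu})\qquad(\operatorname{Im}\mu\ge1).\tag{9.1}$$
On the set
$$\Omega=\{\operatorname{Re}\mu\le-|\nu|\}\cup\{|\operatorname{Im}\mu|\ge1\}$$
the function $H$ has neither zeros nor poles. The standard bound for $\Gamma'/\Gamma$ gives $H'/H=O(\log(2+|\mu|))$ there.

Let $\ell$ be the line $-\kappa+e^{i\pi/3}\mathbf R$, oriented upwards. Let $\Pi$ be the closed half-plane to its left, so that $\Pi\subset\Omega$. Integrating $H'/H$ along a segment gives, for $\mu,w\in\Pi$,
$$|H(\mu)/H(w)|\le\exp\big(K|\mu-w|\log(2+|w|+|\mu-w|)\big).\tag{9.2}$$
Define
$$\Lambda(\xi)=\frac1{2\pi i}\int_\ell e^{h\mu^2/2-\mu\xi}H(\mu)\,d\mu,\qquad U(w)=e^{-hw^2/2}H(w).$$
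The function $\Lambda$ is entire.

**Lemma:** *For each $j\ge0$ there are $K,\delta>0$ such that*
$$|\Lambda^{(j)}(hw)|\le|U(w)|\,e^{K\log^2(2+|w|)}\qquad(w\in\Pi),\tag{9.3}$$
*and, for $w=-\kappa+\tau e^{i\pi/3}$ with $\tau$ large,*
$$|\Phi^{(j)}(hw)-\Lambda^{(j)}(hw)|\le|U(w)|\,e^{-\delta\tau}.\tag{9.4}$$

For $\xi=hw$ we have
$$e^{h\mu^2/2-\mu\xi}=e^{-hw^2/2}\,e^{h(\mu-w)^2/2}.$$
For (9.3), shift $\ell$ inside $\Pi$ to the parallel line $\mu=w+se^{i\pi/3}$. On this line $|e^{h(\mu-w)^2/2}|=e^{-hs^2/4}$. By (9.2),
$$\Big|\frac{\Lambda^{(j)}(hw)}{U(w)}\Big|\le\int_{\mathbf R}(|w|+|s|)^j\,e^{-hs^2/4+K|s|\log(2+|w|+|s|)}\,ds.\tag{9.5}$$
Use $\log(2+|w|+|s|)\le\log(2+|w|)+\log(1+|s|)$ and complete the square. The integral is then seen to be at most $e^{K\log^2(2+|w|)}$.

For (9.4), let $\mu_1=-\kappa+4\kappa e^{i\pi/3}$ be the point where $\ell$ meets the line $\operatorname{Re}\mu=\kappa$. It cuts $\ell$ into an upper ray $\ell_+$ and a lower ray $\ell_-$. Let $\ell'$ be the vertical ray below $\mu_1$. The contour of $\Phi$ can be deformed into $\ell'\cup\ell_+$, since the integrand has Gaussian decay in the sector swept out. We estimate the lower rays and the upper ray separately.

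*The lower rays.* At distance $s$ from $\mu_1$ on $\ell_-$ or $\ell'$, the argument of $w-\mu$ lies in $[\pi/3,\pi/2]$. Hence
$$\operatorname{Re}(\mu-w)^2\le-\tfrac12|\mu-w|^2\le-\tfrac12\big((\tau-4\kappa)^2+s^2\big).$$
The remaining factors of the two integrands are at most $e^{K(1+s)\log(2+s)}$, by (8.1), (8.2) and (9.2). Also $|H(w)|^{-1}\le e^{K\tau\log\tau}$ by (9.2). So these rays contribute $O(|U(w)|e^{-h\tau^2/5})$.

*The upper ray.* Here we compare the two integrands. We have $|e^{-2\xi}|=O(e^{-h\tau})$. Writing $\mu=w+se^{i\pi/3}$, we also have $e^{-\pi\operatorname{Im}\mu}\le e^{-2\tau+\pi|s|}$. By (8.1) and (9.1), the $j$-th derivatives of the two integrands differ in absolute value by at most
$$K\big(e^{-h\tau}+e^{-2\tau}\big)\,e^{\pi|s|}\,(1+|\mu|)^j\,\big|e^{h\mu^2/2-\mu\xi}H(\mu)\big| .$$
Integrating as in (9.5) gives the bound $|U(w)|(e^{-h\tau}+e^{-2\tau})e^{K\log^2\tau}$. This proves (9.4). ∎

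**10. Transfer of differential equations:** The two estimates combine as follows.

**Lemma:** *Let $Q$ be a homogeneous polynomial with constant coefficients. If $Q(\Phi,\Phi',\dots,\Phi^{(m)})=0$, then $Q(\Lambda,\Lambda',\dots,\Lambda^{(m)})=0$.*

Let $D$ be the degree of $Q$, and put
$$R(w)=U(w)^{-D}\,Q\big(\Lambda(hw),\dots,\Lambda^{(m)}(hw)\big).$$
This function is holomorphic near $\Pi$. By homogeneity and (9.3), it satisfies $|R(w)|\le e^{K\log^2(2+|w|)}$ on $\Pi$.

On the boundary ray of (9.4), replacing $\Lambda$ by $\Phi$ changes $R$ by an exponentially small amount, and it turns $R$ into zero. So $R$ decays exponentially along that ray. The uniqueness principle of §0 gives $R=0$. ∎

**11. Proof of §3 Theorem:** Suppose that $C=C^{(\nu)}(h,\cdot)$ is differentially algebraic on some interval. We have $\partial_q^2C=f$ and $\partial_\xi=2q\,\partial_q$. By §8 Lemma, all derivatives of $\Phi$ then lie in one field of finite transcendence degree over $\mathbf C$.

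Since $\Phi\ne0$, the quotients $\Phi'/\Phi,\dots,\Phi^{(m)}/\Phi$ are algebraically dependent over $\mathbf C$ for large $m$. Clearing denominators gives a non-zero homogeneous $Q$ with $Q(\Phi,\dots,\Phi^{(m)})=0$. This identity holds on all of $\mathbf C$, because $\Phi$ is entire. By §10 Lemma, $\Lambda$ satisfies the same equation.

We now expand $\Lambda$ for real $\xi\to+\infty$. Rotate $\ell$ about $-\kappa$ into the vertical position. The sectors swept out lie in $\Omega$, and the integrand has Gaussian decay in them. Then shift the line to $\operatorname{Re}\mu=n_0+\frac12$. The only poles of $H$ are simple ones at positive integers, so for all $j$ and $n_0$
$$\Lambda^{(j)}(\xi)=\sum_{n=1}^{n_0}(-n)^jt_ne^{-n\xi}+O\big(e^{-(n_0+1/2)\xi}\big),$$
where
$$|t_n|=\frac{e^{hn^2/2}}{(n-1)!\,\big|\Gamma\big(1-\frac{n+\nu}2\big)\big|}.$$

Consequently the formal series $\hat y=\sum t_n\eta^n$ satisfies
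$$Q(\hat y,\mathcal D\hat y,\dots,\mathcal D^m\hat y)=0,\qquad\mathcal D=-\eta\,\frac{d}{d\eta}.$$
This is a non-trivial algebraic differential equation, since the passage from $\hat y^{(j)}$ to $\mathcal D^j\hat y$ is an invertible linear substitution over $\mathbf C(\eta)$. Maillet's theorem gives $\log|t_n|\le Kn\log n$ for large $n$.

On the other hand, for large $n$,
$$\frac1{\big|\Gamma\big(1-\frac{n+\nu}2\big)\big|}=\frac1\pi\,\Gamma\Big(\frac{n+\nu}2\Big)\,\Big|\sin\frac{\pi(n+\nu)}2\Big| .$$
For at least one of any two consecutive $n$, the sine has absolute value at least $1/\sqrt2$. For those $n$ we get $\log|t_n|\ge hn^2/2-O(n\log n)$. This contradiction proves the Theorem. ∎

**12. Proof of §3 Corollary:** In the present normalization, the pricing equation of [**RS**] reads
$$\partial_hC=2q^2\,\partial_q^2C-\big(1+2(\nu+1)q\big)\partial_qC+2(\nu+1)C.\tag{12.1}$$
Differentiating in $q$ expresses $\partial_h\partial_qC$ through $f$ and $\partial_qf$. By §8 Lemma, $\partial_qC$ is therefore real-analytic in $(h,q)$, and by (12.1) so is $C$.

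Put $F(h,\alpha)=C^{(\nu)}(h,\alpha h+q^*)$. Equation (12.1) expresses $\partial_\alpha^2F$ linearly through $F$, $\partial_hF$ and $\partial_\alpha F$, with coefficients rational in $h$ and $\alpha$.

Suppose $F(\cdot,\alpha)$ is differentially algebraic for uncountably many $\alpha$. For each such $\alpha$ there is an $m$ for which the monomials of degree at most $m$ in $F,\dots,\partial_h^mF$ are linearly dependent over $\mathbf C$. Their Wronskian with respect to $h$ then vanishes at that $\alpha$. One value of $m$ serves for uncountably many $\alpha$, so by analyticity this Wronskian vanishes identically.

The Wronskian of distinct monomials is a non-zero differential polynomial with constant coefficients. So the functions $\partial_h^jF$, $j\ge0$, generate a field of finite transcendence degree. The degree stays finite when $h$, $\alpha$ and all $\partial_\alpha\partial_h^jF$ are adjoined, because the derivative of an element is algebraic over a transcendence basis and the derivatives of that basis.

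By (12.1), the enlarged field is closed under $\partial_\alpha$. Hence $F,\partial_\alpha F,\partial_\alpha^2F,\dots$ satisfy a non-trivial polynomial relation with constant coefficients. Fixing $h$ contradicts §3 Theorem. ∎

## Part IV

**13. Remarks about hedging:** The weight $\omega$ also gives the hedging parameters. Formula (6.1) with $g=1$, and the last assertion of §6 Lemma with $\operatorname{Im}\lambda=qxy/h$, give
$$-\partial_qC^{(\nu)}=N(d)+\iint\vartheta\,\omega,\qquad \partial_q^2C^{(\nu)}=\frac1{qh}\iint xy\,\omega .$$
The second identity holds for every $q$, because its right side is continuous. Indeed, at fixed $(x,y)$ the weight depends on $q$ only through the factor
$$q^\nu e^{-1/2q-q\rho^2/2h^2},\qquad \rho=\frac{xy}{\sinh x\,\sin y},$$
so dominated convergence applies. In particular, the density of the average is a double integral of a positive elementary function, for every drift.

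Since $q$ is inversely proportional to $S_t$, the option's Delta and Gamma are
$$\frac{4e^{-r(T-t)}}{\sigma^2(T-t_0)}\big(C^{(\nu)}-q\,\partial_qC^{(\nu)}\big)\qquad\text{and}\qquad\frac{4e^{-r(T-t)}}{\sigma^2(T-t_0)}\cdot\frac{q^2}{S_t}\,\partial_q^2C^{(\nu)} .$$
Both therefore need only two integrations. Neither is differentially algebraic in $S_t$, since otherwise the price would be.
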